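# Extremals and positive solutions of critical GJMS equations on $\mathbb H^n\times\mathbb S^m$: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_k$ be the GJMS operator of order $2k<N=n+m$ on $\mathbb H^n\times\mathbb S^m$, with spectral bottom $\Lambda_0>0$, and let $0<\lambda\le\Lambda_0$. We prove that the critical Sobolev quotient of $P_k-\lambda$ has a minimizer if and only if $N\ge4k$ or $m\ge 2k$. In all other cases its infimum is the Euclidean Sobolev constant. For $m\ge1$ the critical equation has a positive solution in every dimension. On $\mathbb H^n$ itself it has a positive finite-energy solution if and only if $n\ge4k$. In particular, the sharp Hardy–Sobolev–Maz'ya constant of order $k$ on the half-space equals the Sobolev constant for all $2k<n<4k$. This corrects a claim in the literature.

## 1. Introduction

Let $M=\mathbb H^n\times\mathbb S^m$ with $n\ge2$. We allow $m=0$, meaning $M=\mathbb H^n$; then only the spherical degree $\ell=0$ occurs below. Let $k$ be an integer with $1\le k<N/2$, where $N=n+m$, and put
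$$q=\frac{2N}{N-2k},\quad q'=\frac q{q-1},\quad \gamma=\frac N2-k,\quad a=\frac{n-1}2,\quad A^2=-\Delta_{\mathbb H^n}-a^2 .$$
On spherical harmonics of degree $\ell$, the operator $P_k$ acts as $p_\ell(A)$, where
$$p_\ell(\rho)=\prod_{j=0}^{k-1}\Big[\rho^2+\big(\ell+\tfrac{m+1}2-k+2j\big)^2\Big].$$
The spectral bottom $\Lambda_0=\min_\ell p_\ell(0)$ is positive exactly when $m$ is even or $m\ge2k$, and then $\Lambda_0=p_0(0)$. See [CM] and [HLT, Appendix A].

**Throughout, $\Lambda_0>0$ and $0<\lambda\le\Lambda_0$.** Let $Q_\lambda(u)=\langle(P_k-\lambda)u,u\rangle$, let $\mathcal H_\lambda$ be the completion of $C_c^\infty(M)$ under $Q_\lambda^{1/2}$, and set
$$S_\lambda=\inf_{0\ne u\in C_c^\infty(M)}\frac{Q_\lambda(u)}{\|u\|_q^2}.$$
Write $S$ for the sharp constant in $\|w\|_{\dot H^k(\mathbb R^N)}^2\ge S\|w\|_q^2$. We study $S_\lambda$ and the equation
$$P_kU-\lambda U=|U|^{q-2}U,\qquad U\in\mathcal H_\lambda. \tag{1}$$

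We identify $M$ with $\{(\xi,y)\in\mathbb R^{n-1}\times\mathbb R^{m+1}:y\neq0\}$, with $y>0$ if $m=0$, and with metric $|y|^{-2}(d\xi^2+dy^2)$. Then $P_k(|y|^\gamma w)=|y|^{\gamma+2k}(-\Delta)^kw$. For $u=|y|^\gamma w$ this gives
$$Q_\lambda(u)=\|w\|_{\dot H^k}^2-\lambda\int\frac{w^2}{|y|^{2k}},\qquad \|u\|_{L^q(M)}=\|w\|_{L^q(\mathbb R^N)}. \tag{2}$$

### Previous results

For $m\ge1$, Hua, Li and Tao [HLT] proved that $S_\lambda$ is attained, and hence that (1) has a nontrivial solution, in two cases:

* $N\ge4k$;
* $2k+2\le N<4k$ and $\lambda>\Lambda_{\rm loc}$, for an explicit $\Lambda_{\rm loc}>0$.

They left open the case $N=2k+1$ and the range $\lambda\le\Lambda_{\rm loc}$.

For $m=0$ and $n\ge4k$, it is known that $0<S_\lambda<S$ and that $S_\lambda$ is attained [TT, MS, LLY, LT, CC]. For $m=0$ and $n=2k+1$ one has $S_\lambda=S$. This is due to Benguria, Frank and Loss for $k=1$ [BFL], to Lu and Yang for $k=2$ [LY1], to Hong for $k=3$, and to Lu and Yang in general [LY2]. Chen and Chen [CC, Unsolved problems (i), (ii)] conjecture that there is no positive solution when $n=2k+1$. They also ask for the exact set of $\lambda$ with $S_\lambda<S$ when $2k+2\le n<4k$.

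### New results

**Theorem 1.** *Let $m\ge0$.*

*(a) If $N\ge4k$ or $m\ge2k$, then $0<S_\lambda<S$ and $S_\lambda$ is attained. Every minimizer is positive a.e. or negative a.e.*

*(b) If $N<4k$ and $m<2k$, then $S_\lambda=S$ and $S_\lambda$ is not attained.*

**Theorem 2.** *Equation (1) has a positive weak solution if and only if $m\ge1$ or $n\ge4k$.*

Thus the condition $\lambda>\Lambda_{\rm loc}$ of [HLT] is unnecessary when $m\ge2k$, and it can never be met when $m<2k$. For the solvability of (1) with $m\ge1$, all the restrictions of [HLT] on $N$ and $\lambda$ can be dropped.

The main result is Theorem 1(b). By (2), it says that for even $m<2k$ and $2k<N<4k$,
$$\|w\|_{\dot H^k}^2\ \ge\ \Lambda_0\int\frac{w^2}{|y|^{2k}}+S\|w\|_q^2,\qquad w\in C_c^\infty(\mathbb R^N\setminus\mathbb R^{n-1}).$$
Here the sharp Hardy constant and the sharp Sobolev constant appear together. For $m=0$ this answers problem (ii) of [CC]. Theorem 2 proves their conjecture (i) for finite-energy solutions with $0<\lambda\le\Lambda_0$, and extends it to all $n<4k$.

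### A correction to the literature

It is asserted in [LY2, Theorem 1.7(2) and Remark 1.8] that $S_{\Lambda_0}<S$ for $m=0$ and $2k+2\le n<4k$. This assertion is used in [LT, Theorem 1.1] and quoted in [CC, DGLL]. Theorems 1 and 2 show that it fails, as do the existence statements deduced from it in these dimensions. The range $n\ge4k$ is unaffected.

The discrepancy can be seen directly when $n=2k+2$ and $k\ge 2$. There [LY2] obtains $S_\lambda<S$ for $\lambda>4^{-k}(k-1)(k!)^2$. The same test functions $f_\epsilon$ on the unit ball are expanded in [HLT, proof of Proposition 3.4]. Their Sobolev deficit is asymptotic to $\frac12 4^k(k!)^2|\mathbb S^{n-1}|\epsilon$, and $\epsilon^{-1/2}f_\epsilon\to(1-|z|^2)^k|z|^{-2}$. Hence
$$\int\Big(\frac2{1-|z|^2}\Big)^{2k}f_\epsilon^2\,dz\sim\frac{4^k|\mathbb S^{n-1}|}{2k-2}\,\epsilon .$$
The threshold given by these functions is therefore $(k-1)(k!)^2$, without the factor $4^{-k}$. This exceeds $\Lambda_0=\prod_{j=1}^k(j-\frac12)^2$.

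### Method and quoted results

As in [BFL], we compare a Green function with the Riesz kernel. There are three new ingredients. The first is a Boggio-type formula on $M$. The second is a mean value inequality in the hyperbolic variable, which reduces the comparison to hyperbolic distance zero. The third is to make the comparison only modulo positive semidefinite kernels.

For $m\ge1$ we quote the following from [HLT]. These facts are used only in Section 5.

* **(F1)** If $N\ge2k+2$, then $S_\lambda>0$ (by inequalities of Maz'ya and Yang). If also $S_\lambda<S$, then $S_\lambda$ is attained. [Proposition 4.1, Theorems 1.1 and 1.4]
* **(F2)** If $N\ge4k$, then $S_\lambda<S$. [Lemma 3.3]
* **(F3)** Let $u_j$ be independent of the spherical variable, bounded in $\mathcal H_{\Lambda_0}$, and not tending to $0$ in $L^q$. After composition with isometries of $\mathbb H^n$, a subsequence has a nonzero weak limit. [Lemma 5.1, Proposition 5.4]

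For $k=1$, the only case of Theorem 1(b), or of nonexistence in Theorem 2, is $M=\mathbb H^3$. That case is known [BFL, MS], so we assume $k\ge2$ in Sections 3, 4 and 6.

## 2. The Green function

For $x=(h,\theta)$ and $x'=(h',\theta')$ in $M$, put
$$r=d(h,h'),\qquad C=\cosh^2\frac r2,\qquad t=\frac{1+\theta\cdot\theta'}2,$$
with $t=1$ if $m=0$. The squared Euclidean distance between $x$ and $x'$ is $4|y||y'|(C-t)$. The kernel of $(-\Delta)^{-k}$ is $\frac{\Gamma(\gamma)}{4^k\pi^{N/2}\Gamma(k)}|z-z'|^{-2\gamma}$. Transplanted to $M$, it becomes
$$E=c_0(C-t)^{-\gamma}=\sum_{j\ge0}c_jt^jC^{-\gamma-j},\qquad c_j=\frac{\Gamma(\gamma+j)}{(4\pi)^{N/2}\,\Gamma(k)\,j!}.$$
By conformal covariance, $P_kEf=f$ for $f\in C_c^\infty(M)$. The dual form of the Sobolev inequality is
$$\langle f,Ef\rangle\le S^{-1}\|f\|_{q'}^2. \tag{3}$$

Let $\kappa=\max\{0,k-m/2\}$. This is an integer because $\Lambda_0>0$. If $\kappa\ge1$, then $\gamma+\kappa=n/2$ and $n\ge3$.

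**Proposition 3.** *The kernel of $P_k^{-1}$ is*
$$G=\sum_{j\ge\kappa}c_jt^jC^{-\gamma-j}.$$
*In particular, $G>0$ a.e.*

For $m=0$ this is a form of Boggio's formula [Bo].

*Proof.* On functions of $C$ we have $\Delta_{\mathbb H^n}=C(C-1)\partial_C^2+n(C-\frac12)\partial_C$. Hence
$$\big(A^2+(s-a)^2\big)C^{-s}=s\big(s+1-\tfrac n2\big)C^{-s-1}. \tag{4}$$
Let $0\le j<\kappa$. Applying (4) successively with $s=\gamma+j,\dots,\frac n2-1$ gives
$$\prod_{i=1}^{\kappa-j}\big(A^2+(i-\tfrac12)^2\big)\,C^{-\gamma-j}=0 .$$
The function $t^j$ contains only harmonics of degree $\ell\le j$. For such $\ell$, put $e=\kappa-\ell\ge\kappa-j$. The shifts in $p_\ell$ are $\frac12-e+2i$ for $0\le i<k$, and the first $e$ of them have absolute values $\frac12,\frac32,\dots,e-\frac12$ in some order. So $p_\ell(A)$ contains the product above, and $P_k(t^jC^{-\gamma-j})=0$.

It follows that $P_kGf=P_kEf=f$ for $f\in C_c^\infty(M)$. Since $\gamma+\kappa\ge n/2$, we have $G=O(\exp(-nr/2))$ at infinity, so $Gf\in L^2(M)$. Finally, $C_c^\infty(M)$ is dense in the domain $H^{2k}(M)$ of $P_k$. Therefore $Gf=P_k^{-1}f$. ∎

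Let $L=A^2+\frac14$ be the conformal Laplacian of $\mathbb H^n$, and let $\phi(r)=C^{1-n/2}$. In the ball model centred at $h'$ we have $\phi=(1-|z|^2)^{n/2-1}$. So $Lu\ge0$ means that $u/\phi$ is superharmonic in the Euclidean sense.

**Lemma 4.** *Let $\kappa\ge1$, and fix $\theta$ and $x''\in M$. Then $u(h)=G((h,\theta),x'')$ satisfies $Lu\ge0$ in distributions. The mean of $u$ over any sphere $\{d(h,h')=r\}$ is at most $\phi(r)u(h')$.*

*Proof.* For $t<1$ the function $u$ is smooth. By (4),
$$LC^{-\gamma-j}=(j-\kappa+1)\big[(\gamma+j)C^{-\gamma-j-1}-(j-\kappa)C^{-\gamma-j}\big].$$
Since $c_{j+1}=c_j(\gamma+j)/(j+1)$, summation gives
$$Lu=\sum_{j\ge\kappa}c_j(\gamma+j)(j-\kappa+1)\,t^jC^{-\gamma-j-1}\Big[1-t\,\frac{j-\kappa+2}{j+1}\Big]\ge0 .$$
The second assertion is the mean value inequality for $u/\phi$. For $t=1$, let $t\uparrow1$ and use monotone convergence. ∎

Let $G^{(i)}$ denote the $i$-fold iterated kernel, and define
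$$G_\lambda=\sum_{i\ge0}\lambda^iG^{(i+1)}\ge G.$$
For $\lambda<\Lambda_0$ this is the kernel of $(P_k-\lambda)^{-1}$.

If $S_\lambda>0$, then $\mathcal H_\lambda$ embeds in $L^q$. The natural map is injective because $Q_\lambda(u,v)=\langle u,(P_k-\lambda)v\rangle$ for $v\in C_c^\infty$.

**Lemma 5.** *Suppose $S_\lambda>0$ and $f\in L^{q'}$. The element $u\in\mathcal H_\lambda$ with $Q_\lambda(u,\cdot)=\langle f,\cdot\rangle$ is $u=G_\lambda f$.*

*Proof.* For $0\le f\in C_c^\infty$ and $\lambda<\Lambda_0$,
$$\sup_{v\in C_c^\infty}\big(2\langle f,v\rangle-Q_\lambda(v)\big)=\langle f,G_\lambda f\rangle .$$
Taking the supremum over $\lambda<\Lambda_0$ extends this identity to $\lambda=\Lambda_0$. Its left side equals $\langle f,u\rangle$. By polarization and density, the bounded map $f\mapsto u$ from $L^{q'}$ to $L^q$ has the nonnegative kernel $G_\lambda$. ∎

## 3. Proof of Theorem 1(b)

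In Sections 3 and 4 we have $k\ge2$, $N<4k$ and $m=2k-2\kappa$ with $1\le\kappa\le k$.

By spherical Fourier inversion, $\Phi(A)$ has kernel $\int_0^\infty\Phi(\rho)\varphi_\rho(r)\,d\mu(\rho)$. Here the spherical functions satisfy $|\varphi_\rho|\le\varphi_\rho(0)=1$, and
$$d\mu=\frac{2}{(4\pi)^{n/2}\Gamma(n/2)}\Big|\frac{\Gamma(a+i\rho)}{\Gamma(i\rho)}\Big|^2d\rho .$$
Let $Z_\ell(\theta,\theta')$ be the kernel of the projection onto harmonics of degree $\ell$, and let $d_\ell$ be its rank. Then $Z_0$ is a positive constant (equal to $1$ if $m=0$), and $|Z_\ell|\le d_\ell Z_0$.

For $m\ge2$, the Funk–Hecke formula gives
$$t^j=(4\pi)^{m/2}\sum_{\ell\le j}\frac{j!\,\Gamma(j+m/2)}{(j-\ell)!\,\Gamma(j+\ell+m)}Z_\ell .$$
Put $\omega=(4\pi)^{-n/2}\Gamma(\frac n2-1)$. It follows that
$$c_{\kappa-1}t^{\kappa-1}=\sum_{\ell<\kappa}T_\ell Z_\ell,\qquad T_\ell=\frac{\omega}{(k-1)\,(e-1)!\,(2k-2-e)!},\quad e=\kappa-\ell. \tag{5}$$
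Formula (5) also holds for $m=0$, where it reads $T_0=c_{k-1}$. Define
$$\alpha_\ell(\lambda)=\int_0^\infty\frac{\lambda\,d\mu}{p_\ell\,(p_\ell-\lambda)},\qquad \alpha_\ell=\alpha_\ell(\Lambda_0)\ge\alpha_\ell(\lambda).$$

**Proposition 6.** *We have $\alpha_\ell<T_\ell$ for $\ell<\kappa$, and*
$$\delta:=T_0-\alpha_0-\sum_{\ell\ge\kappa}d_\ell\alpha_\ell>0 .$$

We prove this in Section 4 and use it now. Put
$$K_\lambda(x,x')=(G_\lambda-G)(x,x')=\lambda\int_MG(x,x'')\,G_\lambda(x'',x')\,dx''. \tag{6}$$
Since $N<4k$, we have $G(x,\cdot)\in L^2(M)$. By homogeneity of $M$, this function depends continuously on $x$ in $L^2$. So for $\lambda<\Lambda_0$, $K_\lambda$ is the continuous kernel of $\lambda P_k^{-1}(P_k-\lambda)^{-1}$, namely
$$K_\lambda(r,t)=\sum_\ell Z_\ell\int_0^\infty\frac{\lambda\,\varphi_\rho(r)}{p_\ell(p_\ell-\lambda)}\,d\mu . \tag{7}$$
By Proposition 6 this converges absolutely and uniformly. Letting $\lambda\uparrow\Lambda_0$ shows that (7) also holds at $\Lambda_0$.

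Average (6) over the sphere $d(h,h')=r$. Lemma 4 gives
$$K_\lambda(r,t)\le\phi(r)K_\lambda(0,t)=\phi(r)\sum_\ell\alpha_\ell(\lambda)Z_\ell . \tag{8}$$
By Proposition 3, $E-G\ge c_{\kappa-1}t^{\kappa-1}\phi(r)$. Combine this with (5) and (8), and use $Z_\ell\le d_\ell Z_0$ for $\ell\ge\kappa$. We obtain the pointwise bound
$$0\le G_\lambda\le E-\delta Z_0\,\phi-\sum_{1\le\ell<\kappa}\big(T_\ell-\alpha_\ell(\lambda)\big)\,\phi Z_\ell . \tag{9}$$

The kernel $\phi$ is positive semidefinite on $\mathbb H^n$. This is the classical reflection positivity of the Newton kernel: for $h=(\xi,s)$ and $h'=(\xi',s')$ in the half-space,
$$\phi=\Big(\frac{4ss'}{|\xi-\xi'|^2+(s+s')^2}\Big)^{\frac n2-1}=c\,(ss')^{\frac n2-1}\int_{\mathbb R^{n-1}}\exp\big(i\eta\cdot(\xi-\xi')-|\eta|(s+s')\big)\frac{d\eta}{|\eta|}$$
with $c>0$. Hence each $\phi Z_\ell$ is positive semidefinite on $M$.

Let $f$ be bounded with compact support. By (9) and (3), for every $\lambda'\in(0,\Lambda_0)$,
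$$\langle f,G_{\lambda'}f\rangle\le\langle|f|,G_{\lambda'}|f|\rangle\le S^{-1}\|f\|_{q'}^2-\delta Z_0\langle|f|,\phi|f|\rangle .$$
For $v\in C_c^\infty(M)$, Cauchy–Schwarz gives $\langle f,v\rangle^2\le Q_{\lambda'}(v)\langle f,G_{\lambda'}f\rangle$. Let $\lambda'\uparrow\Lambda_0$ and use $Q_{\Lambda_0}\le Q_\lambda$. Then
$$\langle f,v\rangle^2\le Q_\lambda(v)\Big(S^{-1}\|f\|_{q'}^2-\delta Z_0\langle|f|,\phi|f|\rangle\Big). \tag{10}$$
Thus $S_\lambda\ge S$. The reverse inequality follows from (2), since any $w\in C_c^\infty(\mathbb R^N)$ can be translated into $\{y_1>0\}$.

By density and truncation, (10) holds for all $v\in\mathcal H_\lambda$ and $f\in L^{q'}$. Take $\|v\|_q=1$ and $f=|v|^{q-2}v$. Since $\phi>0$, we get $Q_\lambda(v)>S$. So the infimum is not attained. ∎

## 4. Proof of Proposition 6

### Step 0. Reduction to $N=4k-1$

Fix $k$ and $m$. Then $p_\ell$, $d_\ell$, $\Lambda_0$ and $T_\ell/\omega$ do not depend on $n$. On the other hand,
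$$\frac{d\mu}\omega=\frac{2\,|\Gamma(a+i\rho)|^2\,d\rho}{|\Gamma(i\rho)|^2\,\Gamma(a+\frac12)\Gamma(a-\frac12)}=\frac{2\,d\rho}{|\Gamma(i\rho)|^2}\prod_{j\ge0}\frac{(a+j)^2-\frac14}{(a+j)^2+\rho^2}$$
increases with $n$. So we may assume $N=4k-1$, that is, $a=k+\kappa-1$. Put
$$X=\rho^2+\tfrac14,\qquad F_j=\frac{\rho^2+j^2}{j^2-\frac14}=1+\frac X{j^2-\frac14},\qquad \varepsilon=\frac1{\sqrt{8k}}\le\frac14 .$$
Since $a$ is now an integer,
$$\frac{d\mu}\omega=\frac{2\prod_{j=0}^{a-1}(\rho^2+j^2)}{\Gamma(a+\frac12)\Gamma(a-\frac12)}\,d\rho=\frac4\pi\,\rho^2\prod_{j=1}^{a-1}F_j\;d\rho. \tag{11}$$

We use two elementary facts. For $b\ge\frac12$ and $v=\rho^2+b^2$, maximizing a quadratic in $1/v$ gives
$$R_b:=\frac{(\rho^2+(b-\frac12)^2)(\rho^2+(b+\frac12)^2)}{(\rho^2+b^2)^2}=1+\frac1{2v}-\frac{b^2-\frac1{16}}{v^2}\le1+\frac1{16b^2-1}. \tag{12}$$
For $b>1$ and $c>0$, the sum $\sum_{j\ge0}((b+2j)^2-1)^{-1}$ telescopes, so
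$$\prod_{j\ge0}\Big(1+\frac c{(b+2j)^2-1}\Big)\le\exp\frac c{2(b-1)}. \tag{13}$$

### Step 1. The degrees $\ell<\kappa$

Let $e=\kappa-\ell\in[1,k]$. The absolute values of the shifts in $p_\ell$ are $\frac12,\frac32,\dots,e-\frac12$, followed by $e+\frac12,e+\frac52,\dots$. Write them as $\frac12<s_1<\dots<s_{k-1}$. Then
$$i+\tfrac12\le s_i\le b_i:=2i-\tfrac12 .$$
Since $(\frac12-e+2j)^2-\frac14=(2j-e)(2j+1-e)$, we have
$$D_e:=\prod_i\big(s_i^2-\tfrac14\big)=e!\,(2k-1-e)!.$$
So (5) becomes
$$T_\ell=\frac{2\tau_e\,\omega}{D_e},\qquad \tau_e=\frac{e(2k-1-e)}{2(k-1)} .$$
Note that $\tau_1=1$ and $\tau_e\ge1$. Moreover $\tau_e\ge\frac32$ if $2\le e\le k-1$.

We have $\Lambda_0\le p_\ell(0)=\frac14\prod s_i^2$ and $p_\ell-p_\ell(0)\ge\rho^2\prod(\rho^2+s_i^2)$. By (11),
$$\frac{\tau_e\alpha_\ell}{T_\ell}\le\frac1{2\pi}\int_0^\infty\prod_{i=1}^{k-1}\frac{s_i^2(s_i^2-\frac14)}{(\rho^2+s_i^2)^2}\ \prod_{j=1}^{a-1}F_j\ \frac{d\rho}X .$$
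The $i$-th factor increases with $s_i$, so we may replace $s_i$ by $b_i$. Next,
$$\frac{b_i^2(b_i^2-\frac14)}{(\rho^2+b_i^2)^2}\,F_{2i-1}F_{2i}=\frac{b_i^2-\frac14}{b_i^2-1}\,R_{b_i}.$$
For $i=1$ the right side is $\frac85R_{3/2}$. By (12) and (13), its product over $i\ge2$ is at most $\exp(\frac3{20}+\frac1{80})$. Since $a\le 2k-1$, we obtain
$$\frac{\tau_e\alpha_\ell}{T_\ell}\le\frac\vartheta\pi\int_0^\infty\frac{R_{3/2}\,d\rho}{X\prod_{j=a}^{2k-2}F_j},\qquad \vartheta=\tfrac45\exp\tfrac{13}{80}\in(0.941,\,0.942). \tag{14}$$

The formula $\frac1\pi\int_0^\infty\frac{d\rho}{(\rho^2+z^2)(\rho^2+b^2)}=\frac1{2zb(z+b)}$ and its $b$-derivative, together with (12), give
$$\psi(z):=\frac1\pi\int_0^\infty\frac{R_{3/2}}{\rho^2+z^2}\,d\rho=\frac1{2z}\Big(1+\frac{z-51}{27(2z+3)^2}\Big).$$
In particular, $\psi(\frac12)=\frac{763}{864}$ and $\psi(\sqrt{2k})\ge\frac{26}{27}\varepsilon$. Since $F_j\ge1$, (14) yields
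$$\tau_e\alpha_\ell/T_\ell\le\vartheta\,\psi(\tfrac12)<0.832 . \tag{15}$$
This proves the first assertion of Proposition 6. It also proves the second when $m=0$.

If $\kappa=1$, we need a slightly better bound. Here $a=k$, and
$$\sum_{j=k}^{2k-2}\frac1{j^2-\frac14}=\frac1{k-\frac12}-\frac1{2k-\frac32}\ge\frac1{2k-\frac14}.$$
Hence $\prod_{j=k}^{2k-2}F_j\ge1+X/(2k-\frac14)$, and so
$$\frac1{X\prod_{j=k}^{2k-2}F_j}\le\frac1X-\frac1{\rho^2+2k}.$$
Now (14) gives
$$\alpha_0/T_0\le\vartheta\big(\psi(\tfrac12)-\psi(\sqrt{2k})\big)<0.832-0.9\,\varepsilon\qquad(\kappa=1). \tag{16}$$

### Step 2. The degrees $\ell\ge\kappa$

Now $m\ge2$, so $\kappa\le k-1$. For $\ell=\kappa+i$ with $i\ge0$, put
$$\Pi_i=\prod_{j=0}^{2k-1}\big(\rho^2+(i+j)^2\big)=p_\ell^2\prod_{j=0}^{k-1}R_{i+\frac12+2j}.$$
We claim that
$$\frac1{p_\ell(p_\ell-\Lambda_0)}\le\frac{\eta_i}{\Pi_i},\qquad \eta_0=1.6,\quad \eta_i=1.07\ \ (i\ge1). \tag{17}$$

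For $i\ge1$ we have $\Lambda_0/p_\ell\le p_{\kappa-1}(0)/p_{\kappa+1}(0)=(4k-1)^{-2}\le\frac1{49}$. By (12) and (13), the constant $\frac{49}{48}\cdot\frac{36}{35}\exp\frac1{80}<1.07$ is admissible.

For $i=0$ we have $\Lambda_0\le p_{\kappa-1}(0)\le\frac9{25}p_\kappa(0)$. Hence $p_\kappa-\Lambda_0\ge p_\kappa\,(\rho^2+\frac4{25})/X$. With $Y=\rho^2$,
$$\frac{\Pi_0}{p_\kappa(p_\kappa-\Lambda_0)}\le\frac{Y(Y+1)}{(Y+\frac14)(Y+\frac4{25})}\exp\tfrac1{48}\le1.55\exp\tfrac1{48}<1.6 .$$
The middle inequality holds because $0.55Y^2-0.3645Y+0.062$ has negative discriminant. This proves (17).

Next we use a special case of a known beta integral. For integers $\nu>a\ge0$ and $s>0$,
$$J_a(s,\nu):=\int_0^\infty\frac{\prod_{j=0}^{a-1}(\rho^2+j^2)}{\prod_{j=0}^{\nu-1}(\rho^2+(s+j)^2)}\,d\rho=\frac{\Gamma(a+\frac12)\Gamma(\nu-a-\frac12)\Gamma(s+a)\Gamma(s+\frac12)}{2\,\Gamma(\nu)\Gamma(s+\nu-a)\Gamma(s+\nu-\frac12)}. \tag{18}$$
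To verify it, note that both sides equal $\pi/(2s)$ for $(a,\nu)=(0,1)$, and that both satisfy
$$\nu(2s+\nu)J_a(s,\nu+1)=J_a(s,\nu)-J_a(s+1,\nu),$$
$$J_{a+1}(s,\nu+1)=J_a(s,\nu)-\big((s+\nu)^2-a^2\big)J_a(s,\nu+1).$$
For $a\ge1$, (18) extends to $s=0$ by monotone convergence.

Write $\Lambda_0=p_0(0)=\frac14\beta D_\kappa$, where $\beta=\prod s_i^2/(s_i^2-\frac14)$ is formed with $e=\kappa$. Since $s_i\ge i+\frac12$, we always have $\beta\le\exp\frac14<1.29$. If $\kappa=1$, then $s_i=b_i$, and (13) gives $\beta\le\frac98\exp\frac1{20}<1.183$.

By (17),
$$\frac{\tau_\kappa}{T_0}\sum_{\ell\ge\kappa}d_\ell\alpha_\ell\le\frac\beta8\sum_{i\ge0}\eta_iV_i^{(\kappa)},\qquad V_i^{(\kappa)}=\frac{D_\kappa^2\,d_{\kappa+i}}{\omega}\int_0^\infty\frac{d\mu}{\Pi_i}. \tag{19}$$
We have $d_\ell=(2\ell+m-1)\frac{(\ell+m-2)!}{\ell!\,(m-1)!}$. So (11) and (18) give
$$V_i^{(\kappa)}=D_\kappa^2\,\frac{(2i+2k-1)\,(i+2k-\kappa-2)!}{(i+\kappa)!\,(2k-2\kappa-1)!}\cdot\frac{\Gamma(k-\kappa+\frac12)\,(i+k+\kappa-2)!\,\Gamma(i+\frac12)}{\Gamma(k+\kappa-\frac32)\,(2k-1)!\,(i+k-\kappa)!\,\Gamma(i+2k-\frac12)} .$$

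For $1\le\kappa\le k-2$ it follows that
$$\frac{V_i^{(\kappa+1)}}{V_i^{(\kappa)}}=\frac{4(k-\kappa-1)(\kappa+1)}{(2k-1-\kappa)^2}\cdot\frac{\kappa+1}{k+\kappa-\frac32}\cdot\frac{(i+k+\kappa-1)(i+k-\kappa)}{(i+2k-\kappa-2)(i+\kappa+1)} .$$
The first factor is at most $k^2/(k+1)^2$. In the third factor, the numerator and denominator differ by a constant independent of $i$. So that factor lies between $1$ and its value at $i=0$. The product of the last two factors is therefore at most
$$\max\Big\{\frac{\kappa+1}{k+\kappa-\frac32},\ \frac{k+\kappa-1}{k+\kappa-\frac32}\cdot\frac{k-\kappa}{2k-\kappa-2}\Big\}\le\max\Big\{\frac45,\ \frac65\cdot\frac23\Big\}<1 .$$
Thus $V_i^{(\kappa)}\le V_i^{(1)}$ for $1\le\kappa\le k-1$.

For $\kappa=1$ the series telescopes:
$$V_i^{(1)}=\frac{4(k-1)}{2k-1}(v_i-v_{i+1}),\qquad v_i=\frac{\Gamma(i+\frac12)\,\Gamma(i+2k-2)}{i!\,\Gamma(i+2k-\frac32)}\longrightarrow0 .$$
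Using $\Gamma(x+\frac12)\le\sqrt x\,\Gamma(x)$ and $2k(2k-\frac32)\le\frac{10}9(2k-1)^2$, we get
$$\sum_{i\ge0}V_i^{(1)}=\frac{2\sqrt\pi\,\Gamma(2k-1)}{(2k-1)\,\Gamma(2k-\frac32)}\le\frac{4\sqrt{10\pi}}3\,\varepsilon<7.5\,\varepsilon .$$
The term $i=0$ is the fraction $1-v_1/v_0=\frac{2k-1}{4k-3}\le\frac35$ of this sum. Also $\frac35\eta_0+\frac25\eta_1<1.39$. So (19) gives
$$\frac{\tau_\kappa}{T_0}\sum_{\ell\ge\kappa}d_\ell\alpha_\ell\le\frac{1.39\cdot7.5}8\,\beta\varepsilon<1.31\,\beta\varepsilon . \tag{20}$$

### Step 3. Conclusion

If $\kappa=1$, then (16) and (20) give
$$1-\delta/T_0<0.832-0.9\,\varepsilon+1.55\,\varepsilon\le0.9945 .$$
If $2\le\kappa\le k-1$, then (15) and (20) give
$$1-\delta/T_0<\tfrac23\,(0.832+0.43)<1 .$$
The case $\kappa=k$, that is $m=0$, was settled by (15). ∎

## 5. Existence

**Attainment in Theorem 1(a).** The case $m=0$ is the known result recalled in the introduction. Let $m\ge1$. Either hypothesis implies $N\ge2k+2$. By (F1) and (F2), it remains only to prove $S_\lambda<S$ when $m\ge2k$.

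Let $\chi\in C_c^\infty(\mathbb R^{m+1})$ equal $1$ near $0$. For $w\in C_c^\infty(\mathbb R^N)$,
$$\|\chi(y/\epsilon)\,w\|_{\dot H^k}^2=O(\epsilon^{m+1-2k})\to0\qquad(\epsilon\to0).$$
So $C_c^\infty(\{y\ne0\})$ is dense in $\dot H^k(\mathbb R^N)$. Let $W$ be a Euclidean Sobolev extremal [Lie] with $\|W\|_q=1$. Approximate it by such functions, in $\dot H^k$ and a.e. By (2) and Fatou's lemma,
$$S_\lambda\le S-\lambda\int W^2|y|^{-2k}<S .$$

Together with Theorem 1(b), this shows that $S_\lambda>0$ in all cases.

**A solution for every $m\ge1$.** Let $\mathcal H_\lambda^0$ be the subspace of functions independent of $\theta$. Let $S_\lambda^0\ge S_\lambda>0$ be the infimum of the quotient on this subspace. Take a minimizing sequence with $\|u_j\|_q=1$. By (F3) and $Q_{\Lambda_0}\le Q_\lambda$, we may assume $u_j\rightharpoonup u\ne0$ in $\mathcal H_\lambda^0$.

The sequence $u_j$ is bounded in $L^q$, and $(P_k-\lambda)u_j$ is bounded in $H^{-k}_{\rm loc}$. By interior elliptic estimates and Rellich's theorem, we may assume $u_j\to u$ a.e. Put $b=\|u\|_q^q\in(0,1]$. Hilbert space splitting and the Brézis–Lieb lemma [BL] give
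$$S_\lambda^0\ge Q_\lambda(u)+S_\lambda^0(1-b)^{2/q}\ge S_\lambda^0\big(b^{2/q}+(1-b)^{2/q}\big).$$
Hence $b=1$ and $u$ is a minimizer.

Averaging over $\theta$ is the $Q_\lambda$-orthogonal projection onto $\mathcal H_\lambda^0$. So the Euler–Lagrange equation holds against all of $\mathcal H_\lambda$, and a multiple of $u$ solves (1).

**Positivity.** Let $u$ be a normalized minimizer for $\Sigma=S_\lambda$ or $\Sigma=S_\lambda^0$, and put $f=|u|^{q-2}u$. By Lemma 5, $u=\Sigma\,G_\lambda f$. By duality, $\langle|f|,G_\lambda|f|\rangle\le\Sigma^{-1}$; in the second case we use that $|f|$ is independent of $\theta$. Therefore
$$\Sigma^{-1}=\langle f,G_\lambda f\rangle\le\Sigma^{-1}-4\langle f_+,G_\lambda f_-\rangle .$$
Since $G_\lambda>0$ a.e., either $f_+$ or $f_-$ vanishes. So $u=\Sigma\,G_\lambda f$ has a strict sign.

This completes the proof of Theorem 1 and of the "if" part of Theorem 2. ∎

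## 6. Nonexistence on $\mathbb H^n$ for $2k<n<4k$

Let $m=0$, $k\ge2$ and $n<4k$. We use a Pohozaev-type argument in dual form. We work in the unit ball $B$, with conformal factor $\Omega=2/(1-|z|^2)$.

**Step 1. The ratio $\mathcal R(r)=G_\lambda/E$ is strictly decreasing.** Put $\sigma=K_\lambda/(c_{k-1}\phi)$. By (6), (7) and Lemma 4, $\sigma$ is a continuous radial superharmonic function on $B$. By (8) and Proposition 6, $0\le\sigma\le1$.

Thus $\sigma$ is a bounded concave function of $\zeta=|z|^{2-n}\in(1,\infty)$. This forces $0\le d\sigma/d\zeta\le1/(\zeta-1)$. Since $|z|=\tanh\frac r2$, we obtain
$$0\le-\sigma'(r)\le(n-2)\coth\tfrac r2\quad\text{a.e.}$$

Let $\nu=1/C$ and $B_l(\nu)=(1-\nu)^\gamma\sum_{j\ge l}(c_j/c_0)\nu^j$. For $l\ge1$, the derivative $B_l'(\nu)$ is a positive multiple of $\nu^{l-1}(1-\nu)^{\gamma-1}$. Proposition 3 gives
$$\mathcal R=(1-\sigma)B_k+\sigma B_{k-1},\qquad B_{k-1}-B_k=\frac{c_{k-1}}{c_0}\,\nu^{k-1}(1-\nu)^\gamma .$$
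We have $d\nu/dr=-\nu\sqrt{1-\nu}$ and $\sqrt{1-\nu}=\tanh\frac r2$. Also $\gamma\ge\frac12$ and $k\ge2$. It follows that $0\le\mathcal R\le1$, that $\mathcal R(\infty)=0$, and that
$$0<\min_{l\in\{k-1,k\}}\Big|\frac{dB_l}{dr}\Big|\le-\mathcal R'(r)\le c\exp(-r)\quad\text{for a.e. }r>0. \tag{21}$$

**Step 2. Regularity.** Suppose that $0\le U\not\equiv0$ solves (1). Put $w=\Omega^\gamma U\in L^q(B)$ and $g=w^{q-1}$, both extended by zero. Let $I$ be the Riesz kernel of $(-\Delta)^{-k}$. By Lemma 5, $w=\mathcal Gg$ on $B$, where
$$\mathcal G(z,z')=I(z-z')\,\mathcal R(d(z,z')).$$

We first show that $w$ is bounded, by the standard lifting argument (compare [Li]). Fix a large $p<\infty$ and define $\mathcal Tv=I*(1_{\{w>b\}}w^{q-2}v)$. We have $w^{q-2}\in L^{n/(2k)}$. By the Hardy–Littlewood–Sobolev inequality, for large $b$ the positive operator $\mathcal T$ has norm at most $\frac12$ on both $L^q(B)$ and $L^p(B)$. Iterating the inequality $w\le\mathcal Tw+\text{const}$ gives $w\in L^p$. Then $w\le I*w^{q-1}$ is bounded.

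Next, $\log\Omega$ is $1$-Lipschitz for the hyperbolic metric. With $r=d(z,z')$, this gives
$$|\nabla_zr|\,|z-z'|=\Omega(z)|z-z'|=2\sinh\tfrac r2\,\sqrt{\Omega(z)/\Omega(z')}\le\exp r .$$
By (21), $|\nabla_z\mathcal G|\le c\,|z-z'|^{2k-n-1}$, which is integrable. So $w$ is Lipschitz in $B$. It tends to $0$ at $\partial B$ because $\mathcal R(\infty)=0$. Hence $g$ is Lipschitz on $\mathbb R^n$.

**Step 3. Dilation.** For $s<1$ close to $1$, let $g_s(z)=s^{-n/q'}g(z/s)$. Then $\|g_s\|_{q'}=\|g\|_{q'}$, and $\|g_s-g\|_{q'}=O(1-s)$ by Step 2. Hölder's inequality gives $\langle g_s,w\rangle\le\langle g,w\rangle$. Since $0\le\mathcal G\le I$,
$$\langle g_s,\mathcal Gg_s\rangle-\langle g,\mathcal Gg\rangle=2\langle g_s-g,w\rangle+\langle g_s-g,\mathcal G(g_s-g)\rangle\le c\,(1-s)^2 . \tag{22}$$
By scaling, the left side of (22) equals
$$\iint g(z)g(z')\,I(z-z')\big[\mathcal R(d(sz,sz'))-\mathcal R(d(z,z'))\big]\,dz\,dz' .$$
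We have $\sinh\frac12d(sz,sz')\le s\sinh\frac12d(z,z')$. By (21), the bracket is nonnegative. For $z\neq z'$, its quotient by $1-s$ has a positive lower limit as $s\uparrow1$. By Fatou's lemma the same is true of the integral, which contradicts (22).

This completes the proof of Theorem 2. ∎

## References

Numbered statements refer to the arXiv versions.

* [BFL] R. Benguria, R. Frank, M. Loss, *The sharp constant in the Hardy–Sobolev–Maz'ya inequality in the three dimensional upper half-space*, Math. Res. Lett. 15 (2008).
* [Bo] T. Boggio, *Sulle funzioni di Green d'ordine m*, Rend. Circ. Mat. Palermo 20 (1905).
* [BL] H. Brézis, E. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983).
* [CM] J. Case, A. Malchiodi, *A factorization of the GJMS operators of special Einstein products and applications*, J. Lond. Math. Soc. (2024).
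* [CC] H. Chen, R. Chen, *On Poincaré–Sobolev levels for fractional GJMS operators on hyperbolic space*, arXiv:2602.03299.
* [DGLL] A. Do, D. Ganguly, N. Lam, G. Lu, *Optimal AB-program for Poincaré–Sobolev and logarithmic Sobolev inequalities on hyperbolic spaces*, arXiv:2611.01161.
* [HLT] Q. Hua, J. Li, C. Tao, *Critical GJMS equations on $\mathbb H^n\times\mathbb S^m$*, arXiv:2607.21451.
* [LLY] J. Li, G. Lu, Q. Yang, *Higher order Brezis–Nirenberg problem on hyperbolic spaces: existence, nonexistence and symmetry of solutions*, Adv. Math. (2022), arXiv:2107.03967.
* [Li] Y. Y. Li, *Remark on some conformally invariant integral equations: the method of moving spheres*, J. Eur. Math. Soc. 6 (2004).
* [Lie] E. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983).
* [LT] G. Lu, C. Tao, *Existence and symmetry of extremals for the high order Hardy–Sobolev–Maz'ya inequalities*, arXiv:2602.05203.
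* [LY1] G. Lu, Q. Yang, *Paneitz operators on hyperbolic spaces and high order Hardy–Sobolev–Maz'ya inequalities on half spaces*, Amer. J. Math. 141 (2019).
* [LY2] G. Lu, Q. Yang, *Green's functions of Paneitz and GJMS operators on hyperbolic spaces and sharp Hardy–Sobolev–Maz'ya inequalities on half spaces*, Adv. Math. (2022), arXiv:1903.10365.
* [MS] G. Mancini, K. Sandeep, *On a semilinear elliptic equation in $\mathbb H^n$*, Ann. Sc. Norm. Super. Pisa (5) 7 (2008).
* [TT] A. Tertikas, K. Tintarev, *On existence of minimizers for the Hardy–Sobolev–Maz'ya inequality*, Ann. Mat. Pura Appl. 186 (2007).
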